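\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\homfly}{HOMFLY-PT}
\newcommand{\link}{\mathcal{L}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[HOMFLY-PT is fixed-parameter tractable: a short proof]
{A short proof that the HOMFLY-PT polynomial is fixed-parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Burton proved that computing the \homfly\ polynomial of a link is
    fixed-parameter tractable in the treewidth of its diagram, and
    deduced a sub-exponential algorithm for all links.
    We give a short proof of both results.
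    Threading one extra cycle through the diagram turns the polynomial
    into a sum over Euler tours with purely local weights, and this sum
    can be evaluated by repeating a single operation, the contraction of
    two vertices.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The \homfly\ polynomial \cite{homfly,pt} is a two-variable invariant of
oriented links that specialises to both the Alexander and the Jones
polynomial.  Computing it is \#P-hard \cite{jvw}, and so it is natural to
look for algorithms that are fast on diagrams with a simple structure.

Makowsky \cite{makowsky} showed that the Jones polynomial is
fixed-parameter tractable in the treewidth $k$ of the diagram, and
Makowsky and Mari\~no \cite{mm} studied several further parameters.
Burton \cite{burton} then proved tractability in the treewidth for the
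\homfly\ polynomial.  More recently, Maria \cite{maria} treated all
Reshetikhin--Turaev invariants, and Li \cite{li} simplified that work
using tensor networks.  Their results cover the $\mathfrak{sl}_N$
specialisations of \homfly\ at a cost of $N^{O(k)}$.  They do not yield
Burton's theorem, because $N$ must grow with the diagram if we are to
interpolate the two-variable polynomial.  For closed braids, Maria and
Queffelec \cite{mq} give an algorithm parameterised by the number of
strands.

Burton's proof is a dynamic program that assembles fragments of the
decision tree in Kauffman's skein-template algorithm \cite{kauffman}.
What makes it intricate is that Kauffman's traversal is not local: each
time it completes a component, it jumps to the first unused arc, which
could be anywhere.  The dynamic program must therefore handle both open
segments and closed components, keep them consistent with a global
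ordering of the arcs, and do so at each of the four kinds of bag in a
nice tree decomposition.

The contribution of this paper is a simpler proof of Burton's theorem
(Theorem~\ref{t-fpt}).  We draw the jumps into the graph, as one extra
cycle through all the arcs.  The whole traversal then becomes a single
Euler tour, whose weight is a product of local factors
(Lemma~\ref{l-tours}).  Any such sum over Euler tours can be contracted
two vertices at a time, by one formula that is proved by one bijection
(Lemma~\ref{l-contract}).  Closed components never arise during
contraction, and there are no types of bag to distinguish.  The tree
decomposition is needed only to bound the running time.

Nothing is lost in strength.  From a tree decomposition of width $k$ for
an $n$-crossing diagram we obtain a running time of
$O((4k+7)! \cdot \poly(n))$ (Theorem~\ref{t-time}).  Here
$(4k+7)! = 2^{O(k)} (2k)!^2$, compared with the factor $(2k)!^4$ in
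\cite{burton}.  We also recover the sub-exponential bound
$e^{O(\sqrt n \log n)}$ (Corollary~\ref{c-subexp}).

Several ingredients are borrowed.  The traversal is Kauffman's, and the
weights at the crossings are those of Jaeger's state model \cite{jaeger};
see also \cite{cp}.  Two important ideas are Burton's: to record the order
in which the traversal crosses a separator, and to label the arcs according
to the tree decomposition.  Our order of contraction is the usual one for
tensor networks \cite{bienstock,ms}, which Li also uses.  Unweighted Euler
tours in graphs of bounded treewidth are counted in \cite{bdg,ccm}, and
adding edges to a sparse graph to encode an ordering is a familiar device
in model checking \cite{eickmeyer}.  What we believe to be new is the
Euler tour formula for \homfly, and its use with the contraction rule.

As in \cite{burton}, input diagrams have $n \geq 1$ crossings and every
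component meets a crossing.  A component with no crossings can be set
aside, since it only multiplies the polynomial by the factor $\delta$
defined below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Background}

All links are oriented.  A link diagram $\link$ with $n$ crossings has
$2n$ \emph{arcs}, each running from one crossing to the next.  The
crossings and arcs are the vertices and edges of a directed planar
4-valent multigraph $\Gamma(\link)$.

Every crossing has a sign $\eps = \pm 1$.  \emph{Switching} a crossing
exchanges its upper and lower strands.  \emph{Splicing} removes it, by
joining the incoming end of each strand to the outgoing end of the other.
The \emph{\homfly\ polynomial} \cite{homfly,pt} is the link invariant
$P \in \mathbb{Z}[\alpha^{\pm1}, z^{\pm1}]$ that equals $1$ on the unknot
and satisfies, at any crossing of sign $\eps$,
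\begin{equation} \label{e-skein}
    P(\link) = \alpha^{-2\eps} \, P(\link_{\mathrm{switch}})
        + \eps \alpha^{-\eps} z \, P(\link_{\mathrm{splice}}).
\end{equation}
This is the relation $\alpha P_+ - \alpha^{-1} P_- = z P_0$, rearranged.
On the $m$-component unlink, $P$ takes the value $\delta^{m-1}$, where
$\delta = (\alpha - \alpha^{-1}) z^{-1}$.

Suppose we traverse the components of a diagram one after another, each
from some starting point.  If every crossing is met first on its upper
strand, the diagram is called \emph{descending}.  It is a standard fact
that a descending diagram represents an unlink \cite{lm}.

\begin{definition}[Treewidth]
    A \emph{tree decomposition} of a graph is a tree $\tau$ with a set
    of vertices $\beta_t$, called a \emph{bag}, at each node $t$.
    The two ends of each edge must lie together in some bag, and the
    nodes whose bags contain any given vertex must form a non-empty
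    subtree.  The \emph{width} is $\max_t |\beta_t| - 1$, and the least
    possible width is the \emph{treewidth} of the graph.
\end{definition}

A problem is \emph{fixed-parameter tractable} in a parameter $k$ if inputs
of size $n$ can be solved in time $O(f(k) \cdot \poly(n))$ for some
function $f$.  We quote two facts about graphs on $n$ vertices, which are
used only in the final corollaries.
\begin{itemize}
    \item[(A)] Given a graph and an integer $j$, in time
    $O(8^j j^2 n^2)$ one can either find a tree decomposition of width at
    most $4j+4$ with $O(n)$ bags, or certify that the treewidth exceeds
    $j$ \cite[Chapter~7]{cygan}.
    \item[(B)] Planar graphs have treewidth $O(\sqrt n)$, as follows from
    the separator theorem of Lipton and Tarjan \cite{lt}.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The skein template as a sum over Euler tours}

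In this section we express $P(\link)$ as a sum over Euler tours.  This is
the only step that involves any knot theory.  We write $E_v$ for the set of
edges that meet a vertex $v$, and $\rho|F$ for the restriction of an
ordering $\rho$ to a subset $F$.

\begin{definition}[Network]
    A \emph{network} $G$ is a directed multigraph without loops,
    together with:
    \begin{itemize}
        \item a \emph{base vertex} $r$, which has one incoming and one
        outgoing edge;
        \item for each vertex $v \neq r$, a \emph{table} $w_v$ that
        assigns an element of $\mathbb{Z}[\alpha^{\pm1}, z^{\pm1}]$ to
        every ordering of $E_v$.
    \end{itemize}
    A \emph{tour} is an ordering $T$ of all the edges of $G$ that forms a
    directed walk from $r$ to $r$.  Its \emph{weight} is
    $\prod_{v \neq r} w_v(T|E_v)$, and $Z(G)$ denotes the sum of the
    weights of all tours.
\end{definition}

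\begin{definition}[The network of a diagram] \label{d-network}
    Label the arcs of $\link$ as $1,\ldots,2n$ in any way.  To build the
    network $G(\link)$, start from $\Gamma(\link)$ and subdivide each arc
    $i$ with a new vertex $s_i$, called a \emph{station}.  We call the
    resulting edges \emph{link edges}.  Then add a base vertex $r$ and a
    directed cycle
    \[ r \to s_1 \to s_2 \to \cdots \to s_{2n} \to r, \]
    called the \emph{spine}.

    Each vertex other than $r$ now has two incoming and two outgoing
    edges.  A walk goes \emph{straight} through a crossing if it stays on
    the same strand, and straight through a station if it stays on the
    link or stays on the spine.  Otherwise it \emph{turns}.  The tables
    depend only on the first passage through the vertex, that is, on the
    first two edges of the ordering:
    \[ \begin{array}{l|l|c|c}
        \text{Vertex} & \text{First arrival} &
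            \text{Straight} & \text{Turn} \\
        \hline
        \text{crossing of sign } \eps & \text{on the upper strand} & 1 & 0 \\
        & \text{on the lower strand} &
            \alpha^{-2\eps} & \eps\alpha^{-\eps} z \\
        \hline
        \text{station} & \text{on the link} & 1 & 0 \\
        & \text{on the spine} & 0 & \delta
    \end{array} \]
    An ordering that does not begin with an incoming edge followed by an
    outgoing edge is assigned $0$.
\end{definition}

\begin{example}
    Take the Hopf link with two positive crossings $A$ and $B$.  Let its
    components consist of arcs $1,3$ and arcs $2,4$, where arc~$1$ enters
    $A$ on the upper strand and arc~$2$ enters $A$ on the lower strand.
    There are two tours of non-zero weight:
    \[ \begin{array}{ll}
        r,s_1,A,s_3,B,s_1,s_2,A,s_4,B,s_2,s_3,s_4,r &
            \text{of weight } \alpha^{-2}\delta^2, \\
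        r,s_1,A,s_3,B,s_2,A,s_4,B,s_1,s_2,s_3,s_4,r &
            \text{of weight } \alpha^{-1} z \delta.
    \end{array} \]
    The first goes straight at $B$ and the second turns there.  Their
    total is $\delta(\alpha^{-2}\delta + \alpha^{-1}z)$, which by
    \eqref{e-skein} is $\delta$ times the \homfly\ polynomial.
\end{example}

\begin{lemma} \label{l-tours}
    For every labelling of the arcs, $Z(G(\link)) = \delta \cdot P(\link)$.
\end{lemma}

\begin{proof}
    Grow a walk from $r$, never repeating an edge and never making a first
    passage of weight $0$, until it returns to $r$.  The second passage
    through a vertex is forced, and is straight exactly when the first
    was.  The first passage is also forced, except when we reach a
    crossing on its lower strand.  In that case we have a choice, and we
    modify the diagram to record it: we switch the crossing if we go
    straight, and splice it if we turn.

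    Each completed walk $W$ thus produces a diagram $\link_W$, whose
    strands $W$ follows at every crossing.  The weights of the two choices
    are the coefficients in \eqref{e-skein}, so applying \eqref{e-skein}
    at every choice gives
    \begin{equation} \label{e-expand}
        P(\link) = \sum_W x_W \, P(\link_W),
    \end{equation}
    where $x_W$ is the product of the weights of the first passages of $W$
    through crossings.

    Fix $W$, and let $K_i$ be the component of $\link_W$ that contains
    $s_i$.  We claim that for each $i$, the walk arrives at $s_i$ along
    the spine, and that the link edges used by then are exactly those of
    $K_1 \cup \cdots \cup K_{i-1}$.  This holds for $i=1$.  Suppose it
    holds for $i$.
    \begin{itemize}
        \item If $K_i$ is one of $K_1,\ldots,K_{i-1}$, then the spine is
        the only unused exit from $s_i$, and $W$ takes it.
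        \item Otherwise no station on $K_i$ has been passed before.  So
        $W$ turns at $s_i$ with weight $\delta$, follows $K_i$ straight
        through its other stations with weight $1$, and returns to $s_i$.
        It then takes the spine, which is the only exit left.
    \end{itemize}
    The claim follows by induction, and the same step for $i=2n$ brings
    $W$ back to $r$ with every edge used.

    Hence $W$ is a tour, and its weight is $x_W \delta^m$, where $m$ is
    the number of components of $\link_W$.  Moreover, $W$ traverses these
    components one after another and meets each crossing of $\link_W$
    first on the upper strand.  So $\link_W$ is descending, and the weight
    of $W$ equals $\delta \, x_W P(\link_W)$.  Every tour of non-zero
    weight is one of the walks $W$, and so the lemma follows from
    \eqref{e-expand}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

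\section{Fixed-parameter tractability by contraction}

We can now turn to the main result.

\begin{theorem}[Burton \cite{burton}] \label{t-fpt}
    Computing the \homfly\ polynomial of a link diagram $\link$ is
    fixed-parameter tractable in the treewidth of $\Gamma(\link)$.
\end{theorem}

\subsection{Overview}

We evaluate $Z(G(\link))$ by contracting vertices in pairs until only one
remains besides $r$.  A contraction that involves $d$ edges costs about
$d!$ operations, and so our task is to keep $d$ small.  Following a tree
decomposition controls the number of link edges.  Routing the spine in
the same order adds only three more.

\subsection{A property of tree decompositions} \label{ss-pieces}

Fix a tree decomposition of $\Gamma(\link)$ and choose a root for its tree.
The \emph{home} of a crossing is the node nearest the root whose bag
contains it.  Let $X_t$ be the set of crossings whose home lies in the
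subtree rooted at $t$.  This set is partitioned into the \emph{pieces} of
$t$: these are the non-empty sets $X_{t'}$ for the children $t'$ of $t$,
and the singletons $\{c\}$ for the crossings $c$ whose home is $t$.

\begin{lemma} \label{l-pieces}
    If an arc has exactly one end in some piece of $t$, then it has an end
    in the bag $\beta_t$.
\end{lemma}

\begin{proof}
    This is clear for a piece $\{c\}$ where $c$ has home $t$.  Suppose
    instead that the arc joins $c \in X_{t'}$ and $c' \notin X_{t'}$, for a
    child $t'$ of $t$.  Some bag contains both $c$ and $c'$.  Like all bags
    containing $c$, it lies in the subtree rooted at $t'$.  The home of
    $c'$ lies outside this subtree, and the path between the two passes
    through $t$.  Therefore $c' \in \beta_t$.
\end{proof}

\subsection{Contracting two vertices}

The following operation is the only one that the algorithm performs on a
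network.

\begin{definition}[Contraction]
    Let $u,v \neq r$ be distinct vertices of a network $G$, and call an
    edge \emph{inner} if it joins $u$ and $v$.  A \emph{visit} is a
    directed walk that enters $\{u,v\}$ from outside, follows zero or more
    inner edges, and then leaves $\{u,v\}$.  An \emph{itinerary} is an
    ordering of $E_u \cup E_v$ that is a concatenation of visits.

    To \emph{contract} $u$ and $v$, we delete the inner edges, identify
    $u$ and $v$ to a single vertex $y$, and give $y$ the table
    \begin{equation} \label{e-contract}
        w_y(\sigma) =
        \sum_{\substack{\text{itineraries } \rho \\ \rho|E_y = \sigma}}
        w_u(\rho|E_u) \, w_v(\rho|E_v).
    \end{equation}
    All other tables stay the same.
\end{definition}

\begin{lemma} \label{l-contract}
    If $G'$ is obtained from $G$ by a contraction, then $Z(G') = Z(G)$.
\end{lemma}

\begin{proof}
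    A tour $T$ of $G$ starts and ends outside $\{u,v\}$.  It therefore
    gives a tour $T'$ of $G'$, by deleting the inner edges, and an
    itinerary $\rho = T|(E_u \cup E_v)$.  These satisfy
    $T'|E_y = \rho|E_y$.

    Conversely, take any tour $T'$ of $G'$ and any itinerary $\rho$ with
    $T'|E_y = \rho|E_y$.  The two edges of the $j$th passage of $T'$
    through $y$ are then the first and last edges of the $j$th visit in
    $\rho$.  Replacing each passage by the corresponding visit produces
    the unique tour $T$ of $G$ that gives $T'$ and $\rho$.

    Under this bijection, $T$ has weight
    \[ w_u(\rho|E_u) \, w_v(\rho|E_v)
        \prod_{p \neq r,u,v} w_p(T'|E_p). \]
    By \eqref{e-contract}, summing over $\rho$ gives the weight of $T'$.
    Now sum over $T'$.
\end{proof}

\subsection{The algorithm and its running time}

Recall that a \emph{post-order} of a rooted tree lists the nodes of each
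rooted subtree consecutively, with its root last.

\begin{algorithm} \label{a-main}
    The input is a link diagram $\link$ and a tree decomposition of
    $\Gamma(\link)$, which we root as in Section~\ref{ss-pieces}.
    \begin{enumerate}
        \item Fix a post-order of the tree, and number the crossings
        $c_1,\ldots,c_n$ in the order of their homes, breaking ties
        arbitrarily.  Each set $X_t$, and so each piece, is an interval of
        this list.  Give the two arcs entering $c_j$ the labels $2j-1$ and
        $2j$, and build $G(\link)$.

        \item For each $j$, contract $c_j$ with $s_{2j-1}$ and then with
        $s_{2j}$, still calling the result $c_j$.  The graph is now
        $\Gamma(\link)$ with its loops deleted, together with a spine
        $r \to c_1 \to \cdots \to c_n \to r$.

        \item Take the nodes $t$ in post-order.  When we reach $t$, each
        of its pieces is a single vertex.  Contract these vertices from
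        left to right, so that $X_t$ (if non-empty) becomes a single
        vertex.

        \item Only $r$ and one other vertex remain, joined by two spine
        edges.  Output the weight of the unique tour, divided by $\delta$.
    \end{enumerate}
\end{algorithm}

\begin{theorem} \label{t-time}
    Given a diagram $\link$ with $n$ crossings and a tree decomposition of
    $\Gamma(\link)$ with width $k$ and $O(n)$ bags,
    Algorithm~\ref{a-main} computes $P(\link)$ in time
    $O((4k+7)! \cdot \poly(n))$.
\end{theorem}

\begin{proof}
    The output is correct by Lemmas~\ref{l-tours} and~\ref{l-contract}.

    There are $3n-1$ contractions.  To perform one with
    $d = |E_u \cup E_v|$, we run through the $d!$ orderings of
    $E_u \cup E_v$, and for each itinerary we add one product to the table
    \eqref{e-contract}.  In step~(2), $d$ is bounded by a constant.  In
    step~(3) at node $t$, the vertices $u$ and $v$ represent adjacent
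    intervals of $c_1,\ldots,c_n$, and so together they meet three spine
    edges.  Each of these intervals is a union of pieces of $t$.  By
    Lemma~\ref{l-pieces}, every other edge in $E_u \cup E_v$ is therefore
    one of the at most $4(k+1)$ arcs with an end in $\beta_t$.  Hence
    $d \leq 4k+7$.

    It remains to bound the cost of the arithmetic.  The network $G(\link)$
    has $6n+1$ edges.  By induction, a table entry at a vertex formed from
    $q \leq 3n$ original vertices is a sum of at most $(6n+1)!^{\,q-1}$
    products, each of $q$ weights from Definition~\ref{d-network}.  Its
    exponents are therefore $O(n)$ in absolute value, and its coefficients
    have $O(n^2 \log n)$ bits.  So every arithmetic operation, including
    the final exact division, takes polynomial time.
\end{proof}

If no tree decomposition is supplied, we find one first.

\begin{corollary} \label{c-time}
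    If $\link$ has $n$ crossings and $\Gamma(\link)$ has treewidth $k$,
    then $P(\link)$ can be computed from $\link$ alone in time
    $O((16k+23)! \cdot \poly(n))$.
\end{corollary}

\begin{proof}
    Apply fact~(A) with $j = 0,1,2,\ldots$ until it returns a tree
    decomposition.  This happens for some $j \leq k$, so the width is at
    most $4k+4$.  Then apply Theorem~\ref{t-time}.
\end{proof}

This completes the proof of Theorem~\ref{t-fpt}.  Since
$(2a)! \leq 4^a \, a!^2$, the factorials in Theorem~\ref{t-time} and
Corollary~\ref{c-time} are $O((2k)!^4)$ and $O((8k)!^4)$ respectively, so
both of the explicit bounds in \cite{burton} follow.

Finally, $\Gamma(\link)$ is planar, and so fact~(B) lets us take
$k = O(\sqrt n)$ in Corollary~\ref{c-time}.  This gives the second main
result of \cite{burton}.

\begin{corollary} \label{c-subexp}
    The \homfly\ polynomial of any $n$-crossing link diagram can be
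    computed in time $e^{O(\sqrt n \log n)}$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{bdg}
N.~Balaji, S.~Datta and V.~Ganesan,
\emph{Counting Euler tours in undirected bounded treewidth graphs},
arXiv:1510.04035, 2015.

\bibitem{bienstock}
D.~Bienstock, \emph{On embedding graphs in trees},
J. Combin. Theory Ser. B \textbf{49} (1990), 103--136.

\bibitem{burton}
B.~A. Burton, \emph{The HOMFLY-PT polynomial is fixed-parameter tractable},
SoCG 2018, LIPIcs, vol.~99, pp.~18:1--18:14; arXiv:1712.05776.

\bibitem{ccm}
P.~Chebolu, M.~Cryan and R.~Martin,
\emph{Exact counting of Euler tours for graphs of bounded treewidth},
arXiv:1310.0185, 2013.

\bibitem{cp}
S.~Chmutov and M.~Polyak,
\emph{Elementary combinatorics of the HOMFLYPT polynomial},
arXiv:0810.4105, 2008.

\bibitem{cygan}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx,
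M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh,
\emph{Parameterized algorithms}, Springer, 2015.

\bibitem{eickmeyer}
K.~Eickmeyer, J.~van den Heuvel, K.~Kawarabayashi, S.~Kreutzer,
P.~Ossona de Mendez, M.~Pilipczuk, D.~A. Quiroz, R.~Rabinovich and
S.~Siebertz, \emph{Model-checking on ordered structures},
arXiv:1812.08003, 2018.

\bibitem{homfly}
P.~Freyd, D.~Yetter, J.~Hoste, W.~B.~R. Lickorish, K.~Millett and
A.~Ocneanu, \emph{A new polynomial invariant of knots and links},
Bull. Amer. Math. Soc. \textbf{12} (1985), 239--246.

\bibitem{jaeger}
F.~Jaeger, \emph{A combinatorial model for the Homfly polynomial},
European J. Combin. \textbf{11} (1990), 549--558.

\bibitem{jvw}
F.~Jaeger, D.~L. Vertigan and D.~J.~A. Welsh,
\emph{On the computational complexity of the Jones and Tutte polynomials},
Math. Proc. Cambridge Philos. Soc. \textbf{108} (1990), 35--53.

\bibitem{kauffman}
L.~H. Kauffman, \emph{State models for link polynomials},
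Enseign. Math. (2) \textbf{36} (1990), 1--37.

\bibitem{li}
S.~Y. Li, \emph{Fixed-parameter tractable computation of
Reshetikhin--Turaev knot polynomials via tensor networks},
arXiv:2606.29662, 2026.

\bibitem{lm}
W.~B.~R. Lickorish and K.~C. Millett,
\emph{A polynomial invariant of oriented links},
Topology \textbf{26} (1987), 107--141.

\bibitem{lt}
R.~J. Lipton and R.~E. Tarjan, \emph{A separator theorem for planar graphs},
SIAM J. Appl. Math. \textbf{36} (1979), 177--189.

\bibitem{makowsky}
J.~A. Makowsky, \emph{Coloured Tutte polynomials and Kauffman brackets for
graphs of bounded tree width},
Discrete Appl. Math. \textbf{145} (2005), 276--290.

\bibitem{mm}
J.~A. Makowsky and J.~P. Mari\~no,
\emph{The parametrized complexity of knot polynomials},
J. Comput. System Sci. \textbf{67} (2003), 742--756.

\bibitem{maria}
C.~Maria, \emph{Parameterized complexity of quantum knot invariants},
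SoCG 2021, LIPIcs, vol.~189, pp.~53:1--53:17.

\bibitem{mq}
C.~Maria and H.~Queffelec, \emph{A fast algorithm for the Hecke
representation of the braid group, and applications to the computation of
the HOMFLY-PT polynomial and the search for interesting braids},
SoCG 2026, LIPIcs, vol.~367, article~76; arXiv:2512.06142.

\bibitem{ms}
I.~L. Markov and Y.~Shi,
\emph{Simulating quantum computation by contracting tensor networks},
SIAM J. Comput. \textbf{38} (2008), 963--981.

\bibitem{pt}
J.~H. Przytycki and P.~Traczyk, \emph{Invariants of links of Conway type},
Kobe J. Math. \textbf{4} (1988), 115--139.

\end{thebibliography}

\end{document}
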